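\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amsfonts, amssymb, enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Hoffman's bound is exact for the commuting quantum chromatic number of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a random $d$-regular graph on $n$ vertices. Hoffman's bound, which is the case $p=\infty$ of the $p$-energy bounds, shows that the vector chromatic number of $G$ is at least $1+d/(2\sqrt{d-1})-o(1)$, while the chromatic number has order $d/\log d$. We prove that Hoffman's bound determines the commuting quantum chromatic number exactly: for every fixed $d\ge 483$, with probability tending to one,
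\[
\chi_{qc}(G)=\left\lceil 1+\frac{d}{2\sqrt{d-1}}\right\rceil .
\]
We also prove that for $d\ge 35$ the tracial rank of $G$ converges to $1+d/(2\sqrt{d-1})$. Both upper bounds hold for all graphs of maximum degree $d$ and sufficiently large girth.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with at least one edge and adjacency eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. Write $\mathcal E_p^+$ and $\mathcal E_p^-$ for the sums of $|\lambda_i|^p$ over the positive and the negative eigenvalues. Following Elphick, Tang and Zhang \cite{ETZ} and Coutinho, Spier and Zhang \cite{CSZ}, Elphick, Jayarajan and Kannan \cite{EJK} showed that the strict vector chromatic number satisfies
\[
\chi_{sv}(G)\ge 1+\max\left\{\frac{\mathcal E_p^+}{\mathcal E_p^-},\frac{\mathcal E_p^-}{\mathcal E_p^+}\right\}^{\frac1{p-1}}\qquad(p\ge2).
\]
The limit $p\to\infty$ is Hoffman's bound $1+\lambda_1/|\lambda_n|$, which holds even for the vector chromatic number $\chi_v$ \cite{Bilu,Galtman}. Such bounds also apply to quantum chromatic numbers \cite{EW}, and we ask how much they lose on a typical graph. We use two parameters studied by Paulsen, Severini, Stahlke, Todorov and Winter \cite{PSSTW}.

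\begin{definition}
The \emph{commuting quantum chromatic number} $\chi_{qc}(G)$ is the least $k$ for which some unital $C^*$-algebra with a tracial state contains projections $P_{v,a}$, for $v\in V(G)$ and $1\le a\le k$, such that $\sum_aP_{v,a}=1$ for every $v$, and $P_{u,a}P_{v,a}=0$ for every edge $uv$ and every $a$.
\end{definition}

\begin{definition}
The \emph{tracial rank} $\xi_{tr}(G)$ is the infimum of the numbers $\kappa$ for which some unital $C^*$-algebra with a tracial state $\tau$ contains projections $P_v$ such that $\tau(P_v)\ge1/\kappa$ for every $v$, and $P_uP_v=0$ for every edge $uv$.
\end{definition}

Restricting to finite-dimensional algebras gives the quantum chromatic number $\chi_q$ and the projective rank $\xi_f$. With $\chi_{rv}$ denoting the rigid vector chromatic number, we have \cite{PSSTW}
\begin{equation}\label{eq:chain}
1+\frac{\lambda_1}{|\lambda_n|}\le\chi_v(G)\le\chi_{sv}(G)\le\chi_{rv}(G)\le\xi_{tr}(G)\le\chi_{qc}(G)\le\chi_q(G)\le\chi(G).
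\end{equation}

For a random $d$-regular graph the two ends of \eqref{eq:chain} are far apart. By Friedman's theorem \cite{Friedman} the left end converges in probability to
\[
h(d)=1+\frac{d}{2\sqrt{d-1}},
\]
whereas $\chi(G)$ is close to $d/(2\log d)$ for large $d$ \cite{FL}. Banks, Kleinberg and Moore \cite{BKM} showed that $\chi_{sv}(G)$ is within an additive constant of $h(d)$, and Banks and Trevisan \cite{BT} constructed vector colorings of graphs of large girth. Near the other end, Cameron, Montanaro, Newman, Severini and Winter \cite{CMNSW} conjectured that $\chi_q=\chi$ for almost all graphs in the binomial model. Our main result shows that, for regular graphs, the spectral bound is exact all the way up to $\chi_{qc}$.

\begin{thm}\label{thm:main}
Fix $d$, let $G$ be a uniformly random $d$-regular graph on $n$ vertices, and let $n\to\infty$ with $dn$ even.
\begin{enumerate}[label=(\roman*)]
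\item If $d\ge483$, then $\chi_{qc}(G)=\lceil h(d)\rceil$ with probability tending to one.
\item If $d\ge35$, then $\chi_v(G)$, $\chi_{sv}(G)$, $\chi_{rv}(G)$ and $\xi_{tr}(G)$ all converge in probability to $h(d)$.
\end{enumerate}
\end{thm}

The closest earlier work is of two kinds. Slofstra and Zhang \cite{SZ} used small cancellation theory to obtain operator solutions of linear systems on hypergraphs of large girth. There the trace comes from a group. Our gluing theorem is an analogue for arbitrary finite-dimensional algebras, modeled on nonpositively curved complexes of groups \cite{BH}. Bandeira, Banks, Kunisky, Moore and Wein \cite{BBKMW} used planted equitable colorings as evidence that no efficient algorithm can certify a better bound than Hoffman's. Our local model is a noncommutative version of theirs.

In Section~\ref{sec:glue} we show that local algebras can be glued along a graph of large girth, provided that their correlations vanish beyond a fixed distance. In Section~\ref{sec:range} we perturb the equitable model so that its correlations vanish in this way. Sections~\ref{sec:qc} and~\ref{sec:tr} prove the two parts of Theorem~\ref{thm:main}.

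\section{Gluing algebras along a graph}\label{sec:glue}

Algebras and embeddings are unital. Every trace is a tracial state denoted by $\tau$, and $\ip ab=\tau(b^*a)$. When an edge $e$ is directed, $\bar e$ is its reverse. A walk \emph{turns} at a vertex if it follows some $e$ by $\bar e$ there, and it is \emph{non-backtracking} if it has no turn.

\begin{definition}
A \emph{system} on $G$ consists of finite-dimensional $C^*$-algebras $M_v$ and $M_e=M_{\bar e}$ with faithful traces, and trace-preserving embeddings $M_e\subseteq M_v$ for $v\in e$. Let $E_e:M_v\to M_e$ be the orthogonal projection, which is a conditional expectation. The \emph{transfer} along a non-backtracking walk $(e_0,\dots,e_\ell)$ is
\[
E_{e_\ell}\cdots E_{e_1}:M_{e_0}\to M_{e_\ell},
\]
where $E_{e_i}$ is taken at the vertex between $e_{i-1}$ and $e_i$. The system has \emph{range $R\ge1$} if every transfer with $\ell=R$, and hence with $\ell\ge R$, is the map $a\mapsto\tau(a)1$.
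\end{definition}

\begin{thm}\label{thm:glue}
Suppose that a system on $G$ has range $R$ and that $G$ has girth at least $50R$. Then there are a $C^*$-algebra $\mathcal M$ with a trace and trace-preserving embeddings $M_v\to\mathcal M$ which agree on every $M_e$.
\end{thm}

By taking tensor products we may assume that $G$ is connected. We build a representation which looks locally like the one on a tree, and then prove that its vacuum state is a trace.

A \emph{module} over a subgraph $S$ is an inner product space with $*$-representations of the $M_v$, $v\in S$, which agree on the edge algebras of $S$. They generate an algebra $\A_S$. For a finite-dimensional subspace $K$ put
\[
F_v=M_vK,\qquad F_e=M_eK,\qquad Z_e=F_u\ominus F_e\quad\text{when $e$ leaves $u$}.
\]
The compressions $\phi_v:M_v\to B(K)$ are unital completely positive maps which agree on the edge algebras. We call any such family $(K,\phi)$ a \emph{seed}. By Stinespring's theorem a seed determines $F_v$, $F_e$ and $Z_e$.

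Relative tensor products have the inner product $\ip{a\otimes\xi}{b\otimes\eta}=\ip{E_e(b^*a)\xi}{\eta}$. For a walk $\omega=(e_1,\dots,e_n)$, where $e_i$ has head $v_i$, put
\[
Y_\omega=M'_{v_{n-1}}\otimes_{M_{e_{n-1}}}\cdots\otimes_{M_{e_2}}M'_{v_1}.
\]
Here $M'_{v_i}=M_{v_i}\ominus M_{e_i}$ if $\omega$ turns at $v_i$, and $M'_{v_i}=M_{v_i}$ otherwise. For $n=1$ put $Y_\omega=M_{e_1}$. This is an $M_{e_n}$--$M_{e_1}$ bimodule, whose elements act on modules by multiplication. Its \emph{flat part} is the sub-bimodule generated by $1\otimes\cdots\otimes1$ if $\omega$ is non-backtracking, and is zero otherwise. An element orthogonal to the flat part is \emph{essential}. If $y$ is essential then so is $y\otimes y'$, and so is $y^*$ on the reversed walk.

For a tree $S$, we say that $K$ is \emph{free over $S$} if
\[
Y_\omega Z_{e_1}\perp F_{v_n}\qquad\text{for every walk $\omega=(e_1,\dots,e_n)$ in $S$}.
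\]
This property passes to subtrees. The next lemma is the usual amalgamated free product construction \cite{Boca,FF,VDN}.

\begin{lem}\label{lem:free}
Every seed on a tree $S$ is realized by a free subspace $K$ of a module $D_S(K)$ generated by $K$, and this module is unique. It has $M_e$-submodules $D_e$ such that, whenever $e$ leaves $u$,
\begin{equation}\label{eq:star}
D_S(K)=F_e\oplus D_e\oplus D_{\bar e}=F_u\oplus\bigoplus_{f\text{ entering }u}M_u\otimes_{M_f}D_f .
\end{equation}
In any module with such decompositions, $K$ is free.
\end{lem}

\begin{proof}
Let $D_e$ be the algebraic direct sum of the spaces $Y_\omega\otimes_{M_{e_1}}Z_{e_1}$ over all walks with last edge $e$. Sorting the walks by the preceding edge gives
\begin{equation}\label{eq:flow}
D_e=Z_e\oplus\big((M_u\ominus M_e)\otimes_{M_e}D_{\bar e}\big)\oplus\bigoplus_{f\text{ entering }u,\ f\ne\bar e}M_u\otimes_{M_f}D_f .
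\end{equation}
Adding $F_e\oplus D_{\bar e}$ gives the second equality in \eqref{eq:star}, as $M_e$-modules. The middle expression in \eqref{eq:star} is the same for both ends of $e$. Since $S$ is a tree, the $M_u$-modules on the right are thereby identified with one space.

Conversely, \eqref{eq:star} implies \eqref{eq:flow} by taking complements. Induction then gives $Y_\omega Z_{e_1}\subseteq D_{e_n}\perp F_{v_n}$, so $K$ is free. Finally, suppose that $K$ is free in another module. Multiplication defines a module map into it from $D_S(K)$, which preserves inner products with vectors of $K$. Since $K$ generates $D_S(K)$, this map is isometric.
\end{proof}

\begin{lem}\label{lem:tree}
In $D_S(K)$ put $K'=\sum_{v\in S}F_v$.
\begin{enumerate}[label=(\alph*)]
\item $K'$ is free over $S$.
\item If $y\in Y_\omega$ is essential, then $yZ_{e_1}\perp M_{e_n}K'$.
\item Suppose that $e$ points towards $u$, that its head is at distance at least $R$ from $u$, and that $e$ separates $w$ from $u$. If $a\in M_u$ and $\tau(a)=0$, then $aD_e\perp M_wK'$.
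\item If $u$ and $w$ are at distance $2R+1$, then $M_uK'\ominus K'\perp M_wK'\ominus K'$.
\end{enumerate}
\end{lem}

\begin{proof}
For every vertex $v$ we have $K'=F_v\oplus\bigoplus_fZ_f$, where $f$ runs over all edges pointing towards $v$. In \eqref{eq:star} at $v$, the space $Z_f$ is $1\otimes\cdots\otimes1\otimes Z_f$, in the summand of the non-backtracking walk from $f$ to $v$. Taking $v=v_n$ gives (b). It also follows that, with $K'_e=K'\cap D_e$,
\[
K'=F_e\oplus K'_e\oplus K'_{\bar e}=F_u\oplus\bigoplus_{f\text{ entering }u}K'_f .
\]
Hence \eqref{eq:star} holds for $K'$ with $D'_e=D_e\ominus M_eK'_e$. This proves (a).

For (c), let $f_1,\dots,f_j=\bar e$ be the path from $u$, and let $u_i$ be the tail of $f_i$. Since $j>R$, we have $E_{f_j}\cdots E_{f_1}a=0$. Thus $a=\sum_ia_i$ with $a_i\in M_{u_i}\ominus M_{f_i}$. Also $D_e\subseteq D_{\bar f_i}$, so $a_iD_e$ lies in the summand $(M_{u_i}\ominus M_{f_i})\otimes D_{\bar f_i}$ of $D_{f_i}$. By \eqref{eq:star} at $u_i$, this summand is orthogonal to $M_{f_i}K'$. It therefore lies in $D'_{f_i}$, which is orthogonal to $M_wK'$.

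For (d), let $e$ be the middle edge, directed towards $u$, and let $P'$ be the projection onto $K'$. Take $a\in M_u$ with $\tau(a)=0$ and $\xi\in K'$. If $\xi\in K'_e$, then $a\xi\perp M_wK'$ by (c). If $\xi\perp D_e$, then (c) applied to $a^*$ gives $a\xi\perp D_e$, and so $(1-P')a\xi\in D_{\bar e}$. The same alternatives hold at $w$ with $e$ and $\bar e$ exchanged. Since $D_e\perp D_{\bar e}$, this proves (d).
\end{proof}

We now return to $G$. Given a seed and an edge $e$ from $u$ to $v$, let $\Pi_e:F_u\ominus K\to F_v\ominus K$ be the projection onto $F_e\ominus K$ followed by inclusion. If $K$ is free over a path $(e_1,\dots,e_n)$ from $u$ to $w$, then the projection from $F_u\ominus K$ to $F_w\ominus K$ is $\Pi_{e_n}\cdots\Pi_{e_1}$. Call the seed \emph{local} if this product vanishes on every non-backtracking walk with $2R+1$ edges. A seed of the form $\phi_v(a)=\tau(a)I$ is local because the system has range $R$.

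Let $\gamma$ be a shortest path between two vertices, possibly equal. Let $\gamma^{(j)}$ be the subgraph induced by the vertices within distance $j$ of $\gamma$. An edge of $\gamma^{(j)}$ outside $\gamma$ and outside a breadth-first forest grown from $\gamma$ would close a cycle of length at most $4j+2$. Hence $\gamma^{(j)}$ is a tree for $j\le7R+2$. We call $S=\gamma^{(4R+1)}$ a \emph{tube}, and write $S^+=\gamma^{(5R+1)}$.

\begin{lem}\label{lem:step}
Every local seed $(K,\phi)$ on $G$ extends to a local seed $(K^+,\phi^+)$, with $K^+=\sum_vF_v$, which has the following property. For every tube $S$, the subspace $K'=\sum_{v\in S^+}F_v$ of $K^+$ has the same inner product as in $D_{S^+}(K)$, and
\begin{equation}\label{eq:local}
\phi_v^+(a)=\big(P_{K'}a|_{K'}\big)\oplus\tau(a)I_{K^+\ominus K'}\qquad(v\in S,\ a\in M_v),
\end{equation}
where the first summand is computed in $D_{S^+}(K)$.
\end{lem}

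\begin{proof}
We use the calculation behind the Ihara--Bass formula \cite{Bass}. On $\bigoplus_v(F_v\ominus K)$ let
\[
\Gamma=I+\sum t^n\,\Pi_{e_n}\cdots\Pi_{e_1},
\]
summed over the non-backtracking walks with $n\ge1$. This is a finite sum and is self-adjoint. Let $\Gamma_e$ be the part with $e_n=e$. Then $\Gamma_e=t\Pi_e(\Gamma-\Gamma_{\bar e})$. Substituting the same identity for $\bar e$ gives $(1-t^2)\Gamma_e=(t\Pi_e-t^2\Pi_e\Pi_{\bar e})\Gamma$. Summing over $e$, we obtain
\[
\Big(I-\frac1{1-t^2}\sum_e\big(t\Pi_e-t^2\Pi_e\Pi_{\bar e}\big)\Big)\Gamma=I\qquad(0\le t<1).
\]
Thus $\Gamma$ is invertible for $0\le t<1$ and equals $I$ at $t=0$. By continuity it is positive semidefinite at $t=1$. Let $K^+$ be the direct sum of $K$ and the Hilbert space with this Gram operator.

If $u,w\in S^+$ are at distance at most $2R$ in $G$, they are joined by a unique non-backtracking walk with at most $2R$ edges, and it lies in $S^+$. Otherwise $F_u\ominus K\perp F_w\ominus K$ both in $K^+$ and in $D_{S^+}(K)$. So the two inner products on $K'$ agree.

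Define $\phi_v^+$ by \eqref{eq:local}, with the ball of radius $R$ about $v$ in place of $S^+$. For a tube containing $v$, the space $K'$ is the orthogonal sum of the corresponding space for this ball and the spaces $K'_e$, where $e$ enters the ball. Lemma~\ref{lem:tree}(c) therefore gives \eqref{eq:local} as stated. In particular the maps $\phi_v^+$ agree on the edge algebras. A non-backtracking walk with $2R+1$ edges lies in a tube, so locality can be checked on the two summands of \eqref{eq:local}. On the first it follows from Lemma~\ref{lem:tree}(a) and (d), and on the second from the range of the system.
\end{proof}

Start with $K_0=\C\Omega$ and $\phi_v=\tau$, put $K_{p+1}=K_p^+$, and let $H=\bigcup_pK_p$. Write $F^p_v$, $F^p_e$ and $Z^p_e$ for the spaces belonging to $K_p$.

\begin{lem}\label{lem:module}
The space $H$ is a module over $G$ which realizes all these seeds. Moreover:
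\begin{enumerate}[label=(\alph*)]
\item every $K_p$ is free over every tube;
\item if $\omega=(e_1,\dots,e_n)$ lies in a tube and $y\in Y_\omega$ is essential, then $yZ^p_{e_1}\perp F^{p+1}_{e_n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a tube. By \eqref{eq:local} and Lemmas~\ref{lem:free} and~\ref{lem:tree}(a),
\[
D_S(K_{p+1})=\A_SK'\oplus D_S(K_{p+1}\ominus K'),
\]
where the first summand is taken in $D_{S^+}(K_p)$ and contains $D_S(K_p)$. In the increasing union of the modules $D_S(K_p)$ we have $M_vK_p\subseteq K_{p+1}$ for $v\in S$, so this union is $H$. On $K_p$, an element $a\in M_v$ acts as $\phi_v^+(a)$, which does not depend on $S$. Hence $H$ is a module over $G$, and (a) holds. In (b), the space $yZ^p_{e_1}$ lies in the first summand, so Lemma~\ref{lem:tree}(b) applies.
\end{proof}

We now complete the proof of Theorem~\ref{thm:glue}.

\begin{proof}
The algebras $M_v$ act boundedly on the completion of $H$. Let $\mathcal M$ be the $C^*$-algebra they generate, and put $\tau(x)=\ip{x\Omega}{\Omega}$. This state extends the given traces. Call elements of the algebras $M_v$ \emph{letters}. It suffices to prove that $\tau(xc)=\tau(cx)$ for every letter $c$ and every \emph{word} $x=a_n\cdots a_0$, where $a_i\in M_{v_i}$ and $v_0,\dots,v_n$ are the vertices of a walk $(e_1,\dots,e_n)$.

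\begin{claim}\label{cl:two}
This holds when $x$ is a product of two letters.
\end{claim}

Let $a,b,c$ be letters at $u,v,w$. If two of these vertices are within distance $4R+1$, then all three lie in a tube $S$. By Lemma~\ref{lem:module}(a), the state on $\A_S$ is the amalgamated free product of the given traces, which is a trace \cite{VDN,FF}. This also covers the case in which one letter is a scalar. So suppose that all three distances exceed $4R+1$ and that $\tau(a)=\tau(b)=\tau(c)=0$. Then $c\Omega\perp F^0_z$ for every $z$ within distance $R$ of $v$. The definition of $\phi_v^+$ gives $bc\Omega\perp K_1$, and so $\tau(abc)=0$. The same holds in every order, which proves the claim.

We proceed by induction on $n$, and assume that $n\ge2$. A \emph{piece} is an essential element of $Y_{(e_l,\dots,e_j)}$ with $1\le j-l\le4R$. A \emph{gap} is a possibly empty run of consecutive vertices with no turn and with all letters equal to $1$.

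\begin{claim}\label{cl:normal}
Modulo words on shorter walks, $x$ is a linear combination of elements $a_nya_0$ with the following properties. We have $a_0\perp M_{e_1}$ and $a_n\perp M_{e_n}$, the element $y$ is a tensor product of pieces and gaps, and every maximal gap is a shortest path in $G$.
\end{claim}

A letter of the edge algebra at a turn, or at an end, allows the walk to be shortened. So we may assume the conditions on $a_0$ and $a_n$, and that $y\in Y_{(e_1,\dots,e_n)}$. Divide $v_1,\dots,v_{n-1}$ into windows of between $2R$ and $4R$ consecutive vertices, using a single window if $n-1<2R$. Split each window into its flat and essential parts. A flat window is a combination of gaps with a letter of an edge algebra at each end. Absorb such a letter into an adjacent piece, or into $a_0$ or $a_n$, whenever possible.

Each remaining edge letter lies between two flat windows, and is a scalar plus a letter of trace zero. A letter of trace zero with $R$ letters $1$ on each side is a piece. Indeed, its inner product with a flat element is computed by two transfers through $R$ vertices, and so is a multiple of its trace. These new pieces do not overlap. Finally, a gap which is not a shortest path can be replaced by one, which shortens the walk. This proves the claim.

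\begin{claim}\label{cl:escape}
If $x=a_nya_0$ is as in Claim~\ref{cl:normal} and has at least one piece, then $x\Omega\perp K_1$.
\end{claim}

An \emph{exit of level $p$ at $e_i$, carried to $e_j$}, is a vector $y'\zeta$ with $\zeta\in Z^p_{e_i}$ and $y'\in Y_{(e_i,\dots,e_j)}$. Suppose that this subwalk lies in a tube and that $y'$ is essential. We have $\zeta\in K_{p+1}\subseteq F^{p+1}_{e_i}$. Apply the letters of $y'$ one at a time. After each letter, split the vector according to
\[
F^{p+1}_{v_{m-1}}=F^{p+1}_{e_m}\oplus Z^{p+1}_{e_m},
\]
and go on splitting only the first component. This writes $y'\zeta$ as a sum of exits of level $p+1$ at $e_{i+1},\dots,e_j$, carried to $e_j$, plus a vector of $F^{p+1}_{e_j}$. The exits are orthogonal to $F^{p+1}_{e_j}$ by Lemma~\ref{lem:module}(a), and so is $y'\zeta$ by Lemma~\ref{lem:module}(b). Hence the last vector is zero.

Now suppose that $y'=y_*\otimes y''$, where $y_*$ is a piece on $(e_l,\dots,e_j)$. The new exits at edges $e_m$ with $m\le l$ still have $y_*$ as a factor, so we can repeat the argument for them. Eventually $y'\zeta$ is a sum of exits of positive level at edges $e_m$ with $l<m\le j$.

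The vector $a_0\Omega$ is an exit of level $0$ at $e_1$. Apply the preceding argument to the pieces in order. This is allowed because a gap together with its neighboring pieces and end vertices lies in a tube. After the last piece we have a sum of exits of positive level within that piece. Carrying them to $e_n$ and using Lemma~\ref{lem:module}(a) gives $ya_0\Omega\perp F^1_{v_n}$. Thus $x\Omega\perp K_1$, as claimed.

If $x=a_nya_0$ has no piece, then $x=a_na_0$ and Claim~\ref{cl:two} applies. Otherwise Claim~\ref{cl:escape} applies to both $x$ and $x^*$. Since $c\Omega$ and $c^*\Omega$ lie in $K_1$, we get $\tau(cx)=0=\tau(xc)$.
\end{proof}

\section{Systems of finite range}\label{sec:range}

Fix $d\ge3$, a finite set $\Sigma$, and a symmetric probability measure $\mu$ on $\Sigma\times\Sigma$ whose marginal has full support. Let $C$ be the algebra of functions on the support of $\mu$, with trace $\mu$. Let $W\subset C$ consist of the real functions of mean zero, and let $J:W\to W$ exchange the two coordinates. Put
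\[
\Lambda=\{\nu\in\C:|\nu|\le\sqrt{d-1}\}\cup[1-d,\,d-1].
\]

\begin{definition}
A \emph{star} is a finite-dimensional $C^*$-algebra with a faithful trace and $d$ trace-preserving embeddings $\iota_1,\dots,\iota_d$ of $C$. These must agree on functions of the first coordinate, and satisfy $\tau(\iota_i(f)\iota_j(f'))=\ip{Tf}{f'}$ for all $i\ne j$ and one symmetric operator $T$ on $W$. The star, or the operator $T$, is \emph{subcritical} if $\theta\nu\notin[1,\infty)$ for every eigenvalue $\theta$ of $JT$ and every $\nu\in\Lambda$.
\end{definition}

Hoffman's bound enters through the following lemma.

\begin{lem}\label{lem:star}
Let $\kappa>h(d)$ and let $(a,b)$ have law $\mu$. Suppose that $\mathbb E[f(b)\mid a]=-f(a)/(\kappa-1)$ for every $f$ on $\Sigma$ of mean zero. Suppose also that for every $a$ some matrix algebra contains projections $Q_{i,b}$, for $1\le i\le d$ and $b\in\Sigma$, with
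\[
\sum_bQ_{i,b}=I,\qquad\sum_iQ_{i,b}=d\,\mu(b\mid a)I.
\]
Then a subcritical star exists.
\end{lem}

\begin{proof}
Choose $a$ from the marginal of $\mu$. With probability $s$, represent the $d$ second coordinates by the given projections, with the indices $i$ in uniformly random order. With probability $1-s$, choose them independently given $a$. Random choices are represented by weighted direct sums, here and below.

If $\mathbb E[f\mid a]=0$, then $\sum_i\iota_i(f)=0$ in the first case. Hence $T$ is the identity on functions of $a$, and is the scalar $t=-s/(d-1)$ on their orthogonal complement. On the span of $f(a)$ and $f(b)$, the operator $JT$ has characteristic polynomial
\[
\theta^2+\frac{1-t}{\kappa-1}\,\theta-t .
\]
On the orthogonal complement of all such spans its eigenvalues lie in $\{t,-t\}$. At $s=1$ the discriminant of this polynomial is negative precisely when $\kappa>h(d)$. For $s<1$ close to $1$, its roots are therefore non-real and have modulus $\sqrt{s/(d-1)}$. Since also $|t|(d-1)<1$, the star is subcritical.
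\end{proof}

Give each edge $e=uv$ of a $d$-regular graph a copy $C_e$ of $C$, and call its coordinates the \emph{labels} at $u$ and at $v$. Seen from $v$, these are the \emph{far} and the \emph{near} label. We identify $C_e$ with $C$ at $v$ by putting the near label first. Placing a star at every vertex gives a system whose transfers decay but do not vanish. We make them vanish by letting each vertex misbehave with small probability.

\begin{prop}\label{prop:range}
Fix a subcritical star. For every sufficiently small $\eps>0$ there is $R_0$ with the following property. Every $d$-regular graph of girth at least $R_0$ carries two systems $(N_v^0,N_e)$ and $(N_v^1,N_e)$, with $C_e$ central in $N_e$, such that:
\begin{enumerate}[label=(\alph*)]
\item in $N_v^0$ the near labels on the edges at $v$ are all equal;
\item in $N_v^1$ the algebras $C_e$ commute, and the far labels take at most two distinct values;
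\item the system with vertex algebras $N_v^0\oplus N_v^1$, weighted by $1-\eps$ and $\eps$, has range $R_0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: the algebras.} Fix an orthonormal basis $\mathcal W$ of $W$, and $c>0$ with $c\norm\varphi_\infty<1$ for all $\varphi\in\mathcal W$. In Step 4 we shall choose a finite set of \emph{sources}, each with a subtree of the graph as its \emph{support}. Associate anticommuting self-adjoint unitaries with the sources. Let $\Cl_e$ be the Clifford algebra of the sources whose support contains $e$, with its standard trace, and put $N_e=C_e\otimes\Cl_e$.

For distinct edges $f,e$ at a common vertex and $\varphi\in\mathcal W$, we shall also choose a real unit vector $x_{f,e,\varphi}$ indexed by the sources of $\Cl_e$. The corresponding combination of generators is a self-adjoint unitary $\sigma_{f,e,\varphi}\in\Cl_e$ of trace zero.

Let $N_v^0$ be the tensor product of the star and the Clifford algebra of all sources occurring on edges at $v$. To define $N_v^1$, choose a triple $(f,e,\varphi)$ at $v$ uniformly, and take the ordinary tensor product of the algebras $\Cl_{e'}$ over all $e'\ni v$. Give the edges other than $f$ pairs of labels of law $\mu$, with one common far label and conditionally independent near labels. Independently choose pairs $s^+$ and $s^-$ with laws $(1\pm c\varphi)\mu$, and embed $C_f$ by
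\[
g\longmapsto g(s^+)\frac{1+\sigma_{f,e,\varphi}}2+g(s^-)\frac{1-\sigma_{f,e,\varphi}}2 .
\]
All the embeddings preserve the trace, and (a) and (b) hold.

Write $W_e\subset C_e$ for the copy of $W$, and $\Cl_e^\circ=\Cl_e\ominus\C$. After complexifying $W_e$, we have
\[
N_e\ominus\C=W_e\oplus\Cl_e^\circ\oplus(W_e\otimes\Cl_e^\circ).
\]
In the weighted system, the transfer from $e$ to an adjacent edge $e'$ has exactly the following blocks.
\begin{itemize}
\item From $W_e$ to $W_{e'}$ it is $T_\eps=(1-\eps)T+\eps\frac{d-2}dT'$, where $T'$ is the projection onto functions of the far label.
\item From $\Cl_e^\circ$ to $\Cl_{e'}^\circ$ it is $(1-\eps)S$, where $S$ keeps the monomials whose sources all occur on $e'$ and kills the others.
\item On the third summand it is $(1-\eps)T\otimes S$.
\item From $W_e$ to $\Cl_{e'}^\circ$ it is $\varphi\mapsto\eta\,\sigma_{e,e',\varphi}$, where $\eta=c\eps/(d(d-1)\dim W)$.
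\item From $\Cl_e^\circ$ to $W_{e'}$ it is $z\mapsto\eta\sum_\varphi\tau(z\sigma_{e',e,\varphi})\varphi$.
\end{itemize}
Subcriticality is an open condition. We fix $\eps\le1/2$ so small that $T_\eps/(1-\eps)$ is subcritical.

\smallskip\noindent
\textbf{Step 2: an algebra of walks.} For a non-backtracking walk $\gamma=(e_0,\dots,e_\ell)$ put $|\gamma|=\ell$, and let $v_i$ be the vertex between $e_{i-1}$ and $e_i$. Consider functions $X$ which assign to each $\gamma$ a linear map $X(\gamma):W_{e_0}\to W_{e_\ell}$. Define
\[
(XY)(\gamma)=\sum_{i=0}^\ell X(e_i,\dots,e_\ell)\,Y(e_0,\dots,e_i),\qquad
\norm X=\sum_{\ell\ge0}(2d)^\ell\max_{|\gamma|=\ell}\norm{X(\gamma)},
\]
and $X^*(\gamma)=X(\bar\gamma)^*$. The functions of finite norm form a unital Banach $*$-algebra. We use coordinates at $v_1$ on $W_{e_0}$ and at $v_\ell$ on $W_{e_\ell}$. Let $B=B^*$ equal $T_\eps$ on walks with $|\gamma|=1$, and zero elsewhere. For $|\gamma|=\ell\ge1$, the matrix $B^\ell(\gamma)=J(JT_\eps)^\ell$ is symmetric.

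For $\ell\ge2$, let $X(\gamma)$ be the part of the transfer which starts in $W_{e_0}$, ends in $W_{e_\ell}$, and stays in the summands $\Cl^\circ$ in between. Put $X(\gamma)=0$ for $\ell\le1$. If every source common to $e_1$ and $e_{\ell-1}$ occurs on all the intermediate edges, then
\begin{equation}\label{eq:X}
\ip{X(\gamma)\varphi}{\varphi'}=\eta^2(1-\eps)^{\ell-2}\ip{x_{e_0,e_1,\varphi}}{x_{e_\ell,e_{\ell-1},\varphi'}}.
\end{equation}
The whole transfer from $W_{e_0}$ to $W_{e_\ell}$ is the value at $\gamma$ of the formal series $\sum_j(B+X)^j$.

It is enough to arrange that $1-B-X=U$, where $U$ and $U^{-1}$ both vanish for $|\gamma|>R_1$, and that every support has diameter at most $R_1$. Indeed, the summands involving $\Cl^\circ$ then cannot be occupied on more than $R_1$ consecutive edges. Consider a transfer with $\ell>3R_1$, and sort its terms by the first edge $e_i$ and the last edge $e_j$ on which the summand $W$ is occupied. We have $j-i>R_1$, so each resulting sum has the factor $U^{-1}(e_i,\dots,e_j)=0$. This gives (c).

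\smallskip\noindent
\textbf{Step 3: the choice of $U$.} Choose a simple closed curve $\mathcal C$ around $\Lambda$, so close to it that $\nu JT_\eps/(1-\eps)$ has no eigenvalue in $[1,\infty)$ for $\nu\in\mathcal C$. Let $\delta>0$ be small. Implied constants below depend on the choices made so far, but not on $\delta$ or on the graph.

By Runge's theorem, $\log(1-z)$ is a locally uniform limit on $\C\setminus[1,\infty)$ of real polynomials of the form $p(z)=-z+p_2z^2+\cdots$. The entire function
\[
q(z)=1-z-e^{p(z)}=\sum_{\ell\ge2}q_\ell z^\ell
\]
then tends to zero locally uniformly on that domain. By the holomorphic functional calculus, $q(\nu JT_\eps/(1-\eps))$ tends to zero uniformly for $\nu\in\mathcal C$. We may therefore fix $p$, and then a truncation $\tilde q=\sum_{\ell\le L}q_\ell z^\ell$, such that $\norm{q(B)-\tilde q(B)}\le\delta$ and
\begin{equation}\label{eq:Phi}
\Phi(\nu)=\sum_{\ell=2}^L(1-\eps)^{2-\ell}q_\ell\,J(JT_\eps)^\ell\,\nu^{\ell-1}
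\end{equation}
has norm at most $\delta$ on $\mathcal C$.

Assume that the girth exceeds $\deg p+1$. Divide the walks with $1\le|\gamma|\le\deg p$ into $m$ classes, each closed under reversal, so that two walks in one class share no edge unless they are equal or mutually reverse. By greedy coloring, $m$ can be bounded in terms of $d$ and $\deg p$. Let $Y_i$ be the restriction of $p(B)$ to the $i$th class. Then $Y_i^*=Y_i$. Also $Y_i^2=0$, because a walk in the class cannot be continued by itself or by its reverse. Put
\[
U=\left[\Big(1+\frac{Y_1}{2N}\Big)\cdots\Big(1+\frac{Y_m}{2N}\Big)\Big(1+\frac{Y_m}{2N}\Big)\cdots\Big(1+\frac{Y_1}{2N}\Big)\right]^N .
\]
By the Lie--Trotter formula we can choose $N$, independently of the graph, such that $\norm{U-e^{p(B)}}\le\delta$. We have $U^*=U$, and $U^{-1}$ is obtained by changing the signs of the $Y_i$. Hence both vanish for $|\gamma|>R_1$, where $R_1=2Nm\deg p+2L+8$. Moreover $U$ agrees with $1-B$ for $|\gamma|\le1$. Therefore
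\begin{equation}\label{eq:target}
1-B-U=\tilde q(B)+X',\qquad (X')^*=X',\qquad\norm{X'}\le2\delta,
\end{equation}
where $X'$ is supported on $2\le|\gamma|\le R_1$. From now on the girth is at least $R_0=10R_1$.

\smallskip\noindent
\textbf{Step 4: the choice of the vectors.} We first realize $\tilde q(B)$. Fix vectors $w_j\in W$ such that the matrices $w_jw_j^\top$ form a basis of the symmetric matrices. Write $\Phi(\nu)=\sum_j\beta_j(\nu)w_jw_j^\top$, where $\beta_j(\nu)=\sum_i\beta_{j,i}\nu^i$ is a real polynomial of size $O(\delta)$ on $\mathcal C$.

Let $A$ be the adjacency matrix. The non-backtracking walks with $i$ edges are counted by $\Psi_i(A)$, where
\[
\sum_{i\ge0}\Psi_i(x)z^i=\frac{1-z^2}{1-xz+(d-1)z^2}.
\]
For $x\in[-d,d]$ the roots of $\nu^2-x\nu+d-1$ lie in $\Lambda$. Hence, uniformly on this interval,
\[
\psi_j(x):=\sum_i\beta_{j,i}\Psi_i(x)=\frac1{2\pi\mathrm i}\oint_{\mathcal C}\beta_j(\nu)\,\frac{\nu^2-1}{\nu^2-x\nu+d-1}\,\frac{d\nu}\nu=O(\delta).
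\]
Choose $\delta'=O(\delta)$ with $|\psi_j|\le\delta'$ there. By the Fej\'er--Riesz theorem there are real polynomials $r_0,r_1$ of degree at most $L$ such that
\[
\delta'+\psi_j(x)=r_0(x)^2+(d^2-x^2)r_1(x)^2 .
\]
Also $d^2I-A^2=\partial^\top\partial$, where $\partial$ has one row $\mathbf e_u-\mathbf e_w$ for each two-edge path with ends $u$ and $w$. The vectors
\[
y_{j,v}=\big(r_0(A)\mathbf e_v,\ \partial r_1(A)\mathbf e_v\big)
\]
therefore have Gram matrix $\delta'I+\psi_j(A)$. Thus $\norm{y_{j,v}}^2\le2\delta'$, and $\ip{y_{j,u}}{y_{j,w}}=\beta_{j,i}$ whenever $u$ and $w$ are at distance $i$ with $1\le i\le R_1$.

Make each coordinate of these vectors a source, separately for each $j$. Its support is the ball of radius $L+4$ about the corresponding vertex, or about the middle vertex of the corresponding path. If $f$ and $e$ meet at $v$, let the first part of $x_{f,e,\varphi}$ be
\[
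\eta^{-1}\bigoplus_j\ip{w_j}{\varphi}y_{j,v}.
\]
Since $v_1$ and $v_\ell$ are at distance $\ell-1$, equation \eqref{eq:Phi} shows that these parts contribute exactly $\tilde q(B)$ to \eqref{eq:X}.

Next we realize $X'$. For each walk with $2\le|\gamma|\le R_1$, taken up to reversal, and each pair $\varphi,\varphi'\in\mathcal W$, add a source with support $e_1,\dots,e_{\ell-1}$. It occurs only in $x_{e_0,e_1,\varphi}$ and $x_{e_\ell,e_{\ell-1},\varphi'}$. Its two coefficients have equal absolute value, and their product is
\[
\eta^{-2}(1-\eps)^{2-\ell}\ip{X'(\gamma)\varphi}{\varphi'}.
\]
As $X'$ is self-adjoint, these sources contribute exactly $X'$ to \eqref{eq:X}. At most $d^\ell$ walks with $|\gamma|=\ell$ start with two given edges. So by \eqref{eq:target}, every vector now has squared norm $O(\delta)$, which is at most $1$ when $\delta$ is small. Complete each $x_{f,e,\varphi}$ to a unit vector with one further source, supported on $e$ and used nowhere else.

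All supports are trees of diameter at most $R_1$. For $|\gamma|\le R_1+1$ the girth guarantees the hypothesis of \eqref{eq:X}, so $X(\gamma)=(1-B-U)(\gamma)$. For longer walks both sides vanish. By Step 2, the proof is complete.
\end{proof}

\section{Commuting quantum chromatic number}\label{sec:qc}

Call a graph \emph{$g$-sparse} if none of its subgraphs on at most $g$ vertices has more edges than vertices. Every graph of girth greater than $g$ is $g$-sparse.

\begin{thm}\label{thm:qc}
Let $d\ge3$, and let $k\ge13$ be an integer with $k>h(d)$. There is $g$ such that every $g$-sparse graph $G$ of maximum degree at most $d$ satisfies $\chi_{qc}(G)\le k$.
\end{thm}

Since $h(k)<k$, we may assume that $d\ge k$. Let $\Sigma=\{1,\dots,k\}$, and let $\mu$ be uniform on the pairs of distinct colors. For $a\in\Sigma$, index the Fourier basis of $\C^{k-1}$ by the colors $b\ne a$. Let $Q_b$ be the corresponding rank-one projections, and put $Q_a=0$. Let $\Delta=\operatorname{diag}(\zeta,\dots,\zeta^{k-1})$, where $\zeta$ is a primitive $d$th root of unity. The projections $Q_{i,b}=\Delta^iQ_b\Delta^{-i}$ satisfy $\sum_iQ_{i,b}=\frac d{k-1}I$ for $b\ne a$. Hence Lemma~\ref{lem:star} applies with $\kappa=k$.

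The next lemma finds colors for the misbehaving vertices.

\begin{lem}\label{lem:color}
There is $R$ such that every $d$-regular graph of girth at least $R$ carries a system of range $R$, with $C_e$ central in $M_e$, and projections $P_{v,a}\in M_v$ with $\sum_aP_{v,a}=1$, which have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $e=uv$, then $P_{u,a}P_{v,a}=0$ whenever $M_u$ and $M_v$ are represented so as to agree on $M_e$.
\item If $a\ge10$, then $P_{v,a}$ lies below the indicator that the label at $v$ is $a$, on every edge at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:range} with $\eps\le1/d$. Orient the graph by a proper coloring with $d+1$ colors, so that directed paths have at most $d$ edges. Each vertex will have a random \emph{type} in $\{0,1,2,3\}$, nonzero with probability $\eps$. Each edge will record the type of its tail.

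We define the joint law at each vertex $v$ in the order of the orientation. Suppose that $j$ edges enter $v$. Choose the set of these edges which record a nonzero type as follows. Each two-element set has probability $\eps^2$, each singleton has probability $\eps-(j-1)\eps^2$, and otherwise the set is empty. Choose the nonzero types independently, according to their known conditional laws. The entering types are then pairwise independent with the correct marginals, and at most two of them are nonzero. Independently, declare $v$ \emph{bad} with probability $\eps$, and \emph{good} otherwise. A good vertex has type $0$. A bad vertex takes the least nonzero type which does not enter it.

Let $M_e$ be the tensor product of $N_e$ and the algebra of its recorded type. Let $M_v$ be the weighted direct sum, over the outcomes at $v$, of $N_v^0$ when $v$ is good and $N_v^1$ when $v$ is bad.

To check the range, consider a non-backtracking walk $(e_0,\dots,e_\ell)$ with $\ell=R_0+2d+2$. The transfer is an average, over the Markov chain of types along the walk, of products of transfers of the systems $N^0$ and $N^1$. By pairwise independence, this chain can be sampled in the order of the orientation. Each vertex receives the types on its entering edges in the walk, and then uses fresh randomness, which includes whether it is bad. An end edge which points into the walk is sampled from its marginal. The type on an end edge depends only on the randomness at the nearest $d+1$ vertices. Thus the two end types are independent. The middle $R_0$ vertices are bad independently of each other, of the end types, and of whether the remaining vertices are bad. Averaging over them first and using Proposition~\ref{prop:range}(c) shows that the transfer is $a\mapsto\tau(a)1$. So we may take $R=R_0+2d+2$.

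Color a good vertex by its common near label. Color a bad vertex of type $j$ by the least element of $\{3j-2,3j-1,3j\}$ which is not one of its far labels. This is possible by Proposition~\ref{prop:range}(b), and it defines the projections $P_{v,a}=P^{\mathrm{good}}_{v,a}+P^{\mathrm{bad}}_{v,a}$. Property (b) is clear.

For (a), let $I_a\in C_e$ be the indicator that the label at $u$ is $a$. Then $P^{\mathrm{good}}_{u,a}\le I_a$ and $P_{v,a}\le1-I_a$, and the same holds with $u$ and $v$ exchanged. It remains to consider $P^{\mathrm{bad}}_{u,a}P^{\mathrm{bad}}_{v,a}$, where $e$ leaves $u$ and $a\le9$. The first factor lies below the indicator that $e$ records the type $\lceil a/3\rceil$. The second lies below its complement, so the product is zero.
\end{proof}

A random regular graph may contain a few short cycles. The following lemma deals with them.

\begin{lem}\label{lem:cycles}
Suppose that every $d$-regular graph of girth at least $R$ carries a system of range $R$ with $C_e$ central in $M_e$. Put $g=50(2R+1)$, let $G$ be $3g$-sparse with maximum degree at most $d$, and call a cycle \emph{short} if its length is less than $g$. Then the short cycles are chordless and at mutual distance at least $g$.

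Moreover, we can assign to the vertices outside the short cycles, and to their incident edges, algebras from one of the given systems with the following property. They embed compatibly in one $C^*$-algebra, preserving the trace, in such a way that all edges leaving any one short cycle have the same label at their outer ends.
\end{lem}

\begin{proof}
The first assertion follows from sparsity. Sparsity also shows that the graph $\bar G$ obtained by contracting each short cycle is simple and has girth at least $g$.

Delete the vertices of the short cycles from $G$, giving every edge which left one of them a new end of degree one. The resulting graph $G_0$ is contained in a $d$-regular graph of girth at least $g$. To see this, take a regular graph of girth at least $g$ whose degree is $\sum_v(d-\deg_{G_0}v)$, replace each of its vertices by a copy of $G_0$, and use its edges to complete the degrees. The system on this graph supplies algebras for all edges and all uncontracted vertices of $\bar G$.

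At a contracted vertex, choose $a$ from the marginal of $\mu$. Then take the tensor product of the incident algebras $M_e$, each conditioned on its outer label being $a$. This is possible because the labels are central. Any $2R+1$ consecutive vertices of a non-backtracking walk in $\bar G$ include $R$ consecutive uncontracted vertices. The system on $\bar G$ thus has range $2R+1$, and Theorem~\ref{thm:glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Apply Lemma~\ref{lem:cycles} to the systems of Lemma~\ref{lem:color}. This colors the vertices outside the short cycles. For each short cycle and each value $a$ of its common outer label, choose a proper coloring of the cycle from $\{10,11,12,13\}\setminus\{a\}$. These choices define the projections for its vertices. By Lemma~\ref{lem:color}(b), they are orthogonal to the projections of the same color at all neighbors outside the cycle.
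\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $d\ge3$ the number $h(d)$ is not an integer. Indeed, it is rational only if $d=s^2+1$ for an integer $s$, and then $h(d)=1+(s^2+1)/(2s)$. For $d\ge483$ we have $d^2>484(d-1)$, so $k=\lceil h(d)\rceil$ is at least $13$ and exceeds $h(d)$. For fixed $g$, a random $d$-regular graph is $g$-sparse with probability tending to one \cite{Wormald}. Theorem~\ref{thm:qc} therefore gives $\chi_{qc}(G)\le k$.

Friedman's theorem \cite{Friedman} states that, for each $\delta>0$, we have $|\lambda_n|\le2\sqrt{d-1}+\delta$ with probability tending to one. By \eqref{eq:chain}, this gives $\chi_{qc}(G)>k-1$.
\end{proof}

\section{Tracial rank}\label{sec:tr}

We use a theorem of Kruglyak, Rabanovich and Samoilenko \cite{KRS}: for $d\ge5$ and every rational $\lambda\in[2,d-2]$, some matrix algebra contains $d$ projections with sum $\lambda I$.

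\begin{thm}\label{thm:tr}
Let $d\ge35$ and $\kappa'>h(d)$. There is $g$ such that every $g$-sparse graph $G$ of maximum degree at most $d$ satisfies $\xi_{tr}(G)\le\kappa'$.
\end{thm}

\begin{proof}
We have $h(d)>4$. Choose a rational $\kappa\in(h(d),\kappa')$ so close to $h(d)$ that $\lambda=d/(\kappa-1)$ lies in $[2,d-2]$. Let $\Sigma=\{0,1\}$ and put
\[
\mu(1,0)=\mu(0,1)=1/\kappa,\qquad\mu(0,0)=1-2/\kappa .
\]
Then $\mathbb E[f(b)\mid a]=-f(a)/(\kappa-1)$ for $f$ of mean zero. For $a=1$ take $Q_{i,1}=0$, and for $a=0$ take projections $Q_{i,1}$ with sum $\lambda I$. In both cases put $Q_{i,0}=I-Q_{i,1}$. Lemma~\ref{lem:star} gives a subcritical star.

Apply Proposition~\ref{prop:range} with $(1-\eps)/\kappa\ge1/\kappa'$, and then apply Lemma~\ref{lem:cycles} to the weighted systems. For $v$ outside the short cycles, let $P_v$ be the indicator, within the summand $N_v^0$, that the near label is $1$. It has trace $(1-\eps)/\kappa$. Since $\mu(1,1)=0$, these projections are orthogonal on edges.

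Finally, tensor the algebra with $\C^3$, carrying the uniform trace, and fix a proper $3$-coloring of each short cycle. For a vertex $w$ on such a cycle, let $P_w$ be the indicator that the common outer label is $0$, tensored with the minimal projection of $\C^3$ given by the color of $w$. It is orthogonal to the projections of all neighbors of $w$, and its trace is $(1-1/\kappa)/3\ge1/\kappa$.
\end{proof}

Theorem~\ref{thm:main}(ii) follows from Theorem~\ref{thm:tr}, Friedman's theorem and \eqref{eq:chain}, as in the proof of part (i).

\section{Conclusion}

For almost all regular graphs of any fixed large degree, Hoffman's bound determines the three vector chromatic numbers and the tracial rank up to $o(1)$, and its ceiling is the commuting quantum chromatic number. Thus no lower bound valid for these parameters can improve on the case $p=\infty$ of the $p$-energy bound for a typical regular graph. The whole gap between $\sqrt d/2$ and $d/(2\log d)$ lies between $\chi_{qc}$ and $\chi$.

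Two questions remain. The restriction $d\ge483$ comes only from the thirteen colors used for bad vertices and short cycles, and we expect Theorem~\ref{thm:main}(i) to hold for every $d\ge3$. Secondly, the algebras we construct need not have finite-dimensional representations, so our results give no upper bound on $\chi_q$ or $\xi_f$, and they do not settle the conjecture in \cite{CMNSW}. Is $\chi_q$ of a random $d$-regular graph of order $\sqrt d$?

\end{document}
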